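# Bounds on the Muon's Anomalous Magnetic Moment from Hidden Sectors of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A muon that couples to a hidden particle and a charged connector acquires an anomalous magnetic moment at one loop. We bound this contribution in renormalizable sectors containing any number of scalars, fermions and vectors, with arbitrary masses and mixings. The bound involves only the total couplings to the muon, the electric charges, the lightest connector mass $m_Y$, and two measures of electroweak breaking in the spectrum. It holds to all orders in the Higgs expectation value $v$, and we obtain optimal constants for singlet hidden particles. For sectors of scalars and fermions, tree-level unitarity and vacuum stability then give $|\Delta a_\mu|\le 4.1\,m_\mu v/m_Y^2$ for unit charges. This puts a ceiling on $m_Y$ that is independent of the number of fields and of their weak representations.

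## I. Introduction

The muon's anomalous magnetic moment, $a_\mu=(g_\mu-2)/2$, is sensitive to particles far too heavy to be produced directly. The experimental average [1] and the 2025 standard model (SM) prediction [2] are

$$a_\mu^{\rm Exp}=116\,592\,071.5(14.5)\times10^{-11},\qquad a_\mu^{\rm SM}=116\,592\,033(62)\times10^{-11}. \tag{1}$$

Their difference, $38(63)\times10^{-11}$, is consistent with zero. To know how far this comparison reaches, one needs the largest shift that new particles of a given mass can produce.

McKeen [3] studied interactions of the form $\lambda XY\mu$, with one hidden particle $X$ and one charged connector $Y$, for four assignments of spin:

| Case | I | II | III | IV |
|---|---|---|---|---|
| Spin of $X$ (neutral) | 0 | 1 | 1/2 | 1/2 |
| Spin of $Y$ (charge $-1$) | 1/2 | 1/2 | 0 | 1 |

Gauge-invariant models with two or three new multiplets have since been classified [4–6]. Their contributions are largest when electroweak breaking flips the muon's chirality inside the loop. Ref. [7] reviews the subject.

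The work closest to ours concerns how heavy these particles can be. Capdevilla, Curtin, Kahn and Krnjaic [8] imposed unitarity on $N$ copies of three-field models. For $\Delta a_\mu=2.8\times10^{-9}$ they found a charged state below about $100\sqrt N$ TeV. Allwicher, Di Luzio, Fedele, Mescia and Nardecchia [9] found about 130 TeV in a three-field model. They argued that copying its fields or enlarging its representations does not help, because the copies scatter coherently into one another. Both analyses start from particular models. Neither covers a general sector, with unequal masses, arbitrary coupling matrices and many interfering chirality flips.

Here we treat the general sector. Our main result is

$$|\Delta a_\mu|\le\frac{\eta\,\mathcal Q\,m_\mu}{8\pi^2m_Y^2}\Big[c_0\,m_\mu(\Lambda_L^2+\Lambda_R^2)+\Lambda_L\Lambda_R\,(c_F\Delta_F+c_B\Delta_B)\Big]. \tag{2}$$

It holds separately for the sum of all loops containing a scalar and for the sum of all loops containing a vector, with these constants:

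| Boson in the loop | $c_0$ | $c_F$ | $c_B$ |
|---|---|---|---|
| Scalar (I, III) | $1/12$ | $1/2$ | $3\sqrt3\,\pi/64$ |
| Vector (II, IV) | $5/6$ | $2$ | $9\sqrt3\,\pi/16$ |

Here $\Lambda_{L,R}^2$ are the sums of the squared couplings to $\mu_{L,R}$. The masses $\Delta_{F}$ and $\Delta_B$, defined in Sec. II, measure the failure of the fermion and boson mass matrices to conserve weak isospin. The charge factor $\mathcal Q$ equals 1 in Cases I–IV, and $\eta=1+O(m_\mu^2/m_Y^2)$. The number of fields and the masses of the neutral particles do not appear. For scalar–fermion sectors we also show that $\Lambda_{L,R}$ and $\Delta_{F,B}$ have upper limits independent of the field content.

Section II describes the theories and the constraints on their parameters. Equation (2) is proved in Sec. III and compared with experiment in Sec. IV, and Sec. V concludes. The Appendix derives the limits from unitarity and stability.

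## II. Theoretical constraints on $X$ and $Y$

Consider a renormalizable extension of the SM with an unbroken parity under which SM fields are even and the hidden particles and connectors are odd. We assume that $\mu_L$ and $\mu_R$ are eigenstates of the third component of weak isospin, $T$, with eigenvalues $-\frac12$ and $0$. The Higgs sector is arbitrary. By $\Delta a_\mu$ we mean the one-loop contribution of the odd particles.

Each loop contains a fermion $F$ and a boson $B$, with electric charges satisfying $Q_F+Q_B=-1$. We group the loops into classes with fixed charges and fixed boson spin. Within a class, the couplings of the mass eigenstates to a scalar or a vector are, respectively,

$$\begin{aligned}
\mathcal L&=B_a^\dagger\left(\lambda_L^{ia}\,\bar F_{Ri}\,\mu_L+\lambda_R^{ia}\,\bar F_{Li}\,\mu_R\right)+{\rm H.c.},\\
\mathcal L&=B_a^{\nu\dagger}\left(\lambda_L^{ia}\,\bar F_{Li}\gamma_\nu\mu_L+\lambda_R^{ia}\,\bar F_{Ri}\gamma_\nu\mu_R\right)+{\rm H.c.}
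\end{aligned}\tag{3}$$

The indices include any color or hidden multiplicity. Neutral bosons are written as real fields and neutral fermions as Majorana fields. The mass matrices are $M_F={\rm diag}(m_i)$ and $M_B={\rm diag}(m_a)$, with nonnegative entries.

We regard $\lambda_L$ and $\lambda_R$ as vectors in the complex tensor product of the fermion and boson index spaces, and define

$$\Lambda_{L,R}^2=\sum_{i,a}|\lambda_{L,R}^{ia}|^2,\qquad \mathcal Q=|Q_F|+|Q_B|. \tag{4}$$

We write $m_Y$ for the mass of the lightest charged particle with a nonzero coupling in Eq. (3), and assume $m_Y>m_\mu$.

Weak isospin acts on $F_L$, $F_R$ and $B$ through Hermitian matrices $T_L$, $T_R$ and $T_B$, which need not be diagonal in the mass basis. Yukawa and gauge couplings are dimensionless, so they contain no expectation values and are invariant under $T$. For scalars this gives

$$(T_R+T_B)\lambda_L=-\tfrac12\lambda_L,\qquad (T_L+T_B)\lambda_R=0. \tag{5}$$

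For vectors, $T_L$ and $T_R$ are interchanged.

The masses do break $T$. For the fermions we define

$$E=T_RM_F-M_FT_L,\qquad \Delta_F=2\|E\|, \tag{6}$$

where $\|E\|$ is the largest singular value. For the bosons, $\Delta_B$ is the smallest number such that

$$\big|\langle e|[T_B,M_B^2]|e\rangle\big|\le\Delta_B\,\|e\|\,\|M_Be\|\quad\text{for all complex vectors } e. \tag{7}$$

Expanding the commutator shows that $\Delta_B\le2\|[T_B,M_B]\|$, so it is finite. Fields that neither couple to the muon nor connect to the others through $T$ or the masses may be omitted from these definitions.

For example, an unmixed SM singlet has $\Delta=0$. A vector-like doublet and singlet mixed by a mass term $\delta$ have $\Delta_F=\delta$. A chiral connector, whose whole mass breaks electroweak symmetry, has $\Delta_F=m_Y$.

Equation (2) requires nothing further. To limit its parameters, suppose in addition that:

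1. All odd bosons are scalars.
2. The tree-level partial-wave matrices at high energy, with gauge couplings neglected, have eigenvalues $|a_J|\le\frac12$. This is the criterion of Refs. [9, 10].
3. The electroweak vacuum is a global minimum of the tree-level potential.

The third condition is included because high-energy amplitudes are insensitive to trilinear scalar couplings. In the Appendix we show that these conditions imply

$$\Lambda_L^2,\ \Lambda_R^2\le32\pi,\qquad \Delta_F\le v\sqrt{16\pi/3},\qquad \Delta_B\le v\sqrt{20\pi/3}, \tag{8}$$

where $v=246$ GeV and $\Lambda_{L,R}^2$ are summed over all classes.

## III. Contributions to $a_\mu$ from a general hidden sector

We start from the standard one-loop formulas [11, 12]. They split into a chirality-conserving part and a chirality-flipping part, $\Delta a_\mu=\Delta a_{\rm c}+\Delta a_{\rm f}$, with

$$\Delta a_{\rm c}=\frac{m_\mu^2}{8\pi^2}\sum_{i,a}\left(|\lambda_L^{ia}|^2+|\lambda_R^{ia}|^2\right)\int_0^1dx\,\frac{u(x)}{D_{ia}}, \tag{9}$$

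$$\Delta a_{\rm f}=\frac{m_\mu}{8\pi^2}\,{\rm Re}\int_0^1dx\,w(x)S(x),\qquad S=\sum_{i,a}\frac{\lambda_L^{ia*}\,m_i\,\lambda_R^{ia}}{D_{ia}}. \tag{10}$$

The denominator is $D_{ia}=xm_i^2+(1-x)m_a^2-x(1-x)m_\mu^2$, and the weights are:

| Case | $u(x)$ | $w(x)$ |
|---|---|---|
| I | $\frac12x^2(1-x)$ | $x^2$ |
| II | $-x(1-x)(2-x)$ | $4x(1-x)$ |
| III | $-\frac12x(1-x)^2$ | $-x(1-x)$ |
| IV | $(1-x)^2(2-x)$ | $-4(1-x)^2$ |

For other charges, the scalar weights are $-Q_F$ times those of Case I plus $-Q_B$ times those of Case III. The vector weights are formed in the same way from Cases II and IV.

The unitary-gauge result for a massive vector has a further term proportional to $1/m_a^2$. It equals the contribution of a scalar of mass $m_a$ with couplings $(m_i\lambda_{L,R}-m_\mu\lambda_{R,L})/m_a$. Up to a phase, these are the Yukawa couplings of the vector's Goldstone boson. We count the Goldstone bosons among the scalars, with these masses, and they are included in Eq. (5).

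These formulas differ from some of those printed in Ref. [3]. In particular, Cases I and III there contain a term proportional to $\lambda_L^2$ that is linear in $m_\mu$. Such a term cannot occur: when $\lambda_R=0$, only $m_\mu$ breaks the rephasing symmetry of $\mu_R$, so $\Delta a_\mu$ is of order $m_\mu^2$.

### A. An isospin identity

Estimating Eq. (10) term by term gives a bound of order $m_\mu/m_Y$. This misses cancellations among the mass eigenstates, since $S$ must vanish when electroweak symmetry is unbroken [7]. The cancellations are usually exposed by expanding in mass insertions [13]. We use an exact identity instead.

Write $D=xM_F^2+b$, where $b=(1-x)(M_B^2-xm_\mu^2)$ acts only on the boson index. Let $W=M_FD^{-1}$, so that $S=\langle\lambda_L|W|\lambda_R\rangle$. Equation (5) gives

$$-\tfrac12S=\langle\lambda_L|\,T_RW-WT_L+[T_B,W]\,|\lambda_R\rangle. \tag{11}$$

Since $b$ commutes with $T_L$, $T_R$ and $M_F$,

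$$\begin{aligned}
D(T_RW-WT_L)D&=DT_RM_F-M_FT_LD=bE+xM_FE^\dagger M_F,\\
D[T_B,W]D&=-(1-x)M_F[T_B,M_B^2].
\end{aligned}$$

With $\alpha=D^{-1}\lambda_L$ and $\beta=D^{-1}\lambda_R$, we obtain

$$S=-2\,\big\langle\alpha\big|\,bE+xM_FE^\dagger M_F-(1-x)M_F[T_B,M_B^2]\,\big|\beta\big\rangle. \tag{12}$$

Every term is now proportional to electroweak breaking. For vectors $E$ is replaced by $-E^\dagger$, which has the same norm.

Let $S_F$ denote the first two terms of Eq. (12) and $S_B$ the third. Two applications of the Cauchy–Schwarz inequality give

$$\begin{aligned}
|S_F|&\le\Delta_F\Big(\big\||b|^{1/2}\alpha\big\|\,\big\||b|^{1/2}\beta\big\|+x\,\|M_F\alpha\|\,\|M_F\beta\|\Big)\\
&\le\Delta_F\,\big\langle\alpha\big|\,|b|+xM_F^2\,\big|\alpha\big\rangle^{1/2}\big\langle\beta\big|\,|b|+xM_F^2\,\big|\beta\big\rangle^{1/2}.
\end{aligned}\tag{13}$$

For $S_B$, take any $\rho>0$ and set $P=M_B^2/\rho+\rho$. By Eq. (7), the Hermitian matrix $H=i[T_B,M_B^2]$ satisfies $|\langle e|H|e\rangle|\le\frac12\Delta_B\langle e|P|e\rangle$. Hence $\|P^{-1/2}HP^{-1/2}\|\le\frac12\Delta_B$. The term $S_B$ is diagonal in the fermion index, so $\rho$ may depend on $i$ and on $x$. It follows that

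$$|S_B|\le\Delta_B\,(1-x)\,\langle\alpha|M_FP|\alpha\rangle^{1/2}\langle\beta|M_FP|\beta\rangle^{1/2}. \tag{14}$$

Next we remove the muon mass from the denominators. Define

$$d_{ia}=xm_i^2+(1-x)m_a^2,\qquad \epsilon=\frac{m_\mu^2}{m_Y^2},\qquad \eta=\frac{1+\epsilon}{(1-\epsilon)^2}.$$

Every pair $(i,a)$ that couples to the muon contains a charged particle, so $d_{ia}\ge x(1-x)m_Y^2$. For such pairs,

$$D_{ia}\ge(1-\epsilon)d_{ia},\qquad |b_a|+xm_i^2\le(1+\epsilon)d_{ia}.$$

We insert Eqs. (13) and (14) into Eq. (10) and apply Cauchy–Schwarz to the $x$ integral. Adding Eq. (9) gives

$$|\Delta a_\mu|\le\frac{\eta\,m_\mu}{8\pi^2}\Big[K_0\,m_\mu(\Lambda_L^2+\Lambda_R^2)+\Lambda_L\Lambda_R(K_F\Delta_F+K_B\Delta_B)\Big], \tag{15}$$

where

$$\begin{gathered}
K_0=\max_{i,a}\int_0^1dx\,\frac{|u|}{d_{ia}},\qquad K_F=\max_{i,a}\int_0^1dx\,\frac{|w|}{d_{ia}},\\
K_B=\max_{i,a}\int_0^1dx\,|w|\,\frac{(1-x)\,m_i\,(m_a^2/\rho+\rho)}{d_{ia}^2}.
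\end{gathered}\tag{16}$$

The maxima run over the pairs that couple to the muon. A sector of any size has thus been reduced to three integrals, each involving two masses.

### B. Cases I and II

The connectors are fermions, so $d_{ia}\ge xm_Y^2$. Then

$$m_Y^2K_0\le\int_0^1dx\,\frac{|u|}{x}=\begin{cases}1/12&\text{(I)}\\5/6&\text{(II)}\end{cases}\qquad
m_Y^2K_F\le\int_0^1dx\,\frac{|w|}{x}=\begin{cases}1/2&\text{(I)}\\2&\text{(II)}.\end{cases} \tag{17}$$

For $K_B$, choose $\rho^2=xm_i^2/[3(1-x)]$ and put $z=(1-x)m_a^2/(xm_i^2)$. The factor multiplying $|w|$ in Eq. (16) becomes

$$\frac{\sqrt{1-x}}{\sqrt3\,x^{3/2}m_i^2}\,\frac{1+3z}{(1+z)^2}.$$

The last fraction is at most $9/8$, because $9(1+z)^2-8(1+3z)=(3z-1)^2$. Therefore

$$m_Y^2K_B\le\frac{3\sqrt3}{8}\int_0^1dx\,|w|\,\frac{\sqrt{1-x}}{x^{3/2}}=\begin{cases}3\sqrt3\,\pi/64&\text{(I)}\\9\sqrt3\,\pi/16&\text{(II)}.\end{cases} \tag{18}$$

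This proves Eq. (2) in these two cases.

To see that $c_0$ and $c_F$ cannot be lowered, take one boson of mass $m_B$ with $T=0$ and two vector-like fermions with $T=-\frac12$ and $0$. Give the fermions a common mass $m_0$ and a symmetric mixing mass $\delta$. Couple $\mu_L$ to the first and $\mu_R$ to the second. Then $\Delta_F=\delta$ and $\Delta_B=0$. To first order in $\delta$, neglecting $m_\mu$ in $D$,

$$S=\Lambda_L\Lambda_R\,\delta\,\frac{(1-x)m_B^2-xm_0^2}{[xm_0^2+(1-x)m_B^2]^2}. \tag{19}$$

As $m_B\to0$, this tends to $-\Lambda_L\Lambda_R\,\delta/(xm_Y^2)$. Each of $u$ and $w$ has a fixed sign, so $\Delta a_{\rm c}$ and $\Delta a_{\rm f}$ both reach their bounds.

### C. Cases III and IV

The connectors are now bosons, so $d_{ia}\ge(1-x)m_Y^2$. Then

$$m_Y^2K_0\le\int_0^1dx\,\frac{|u|}{1-x}=\begin{cases}1/12&\text{(III)}\\5/6&\text{(IV)}\end{cases}\qquad
m_Y^2K_F\le\int_0^1dx\,\frac{|w|}{1-x}=\begin{cases}1/2&\text{(III)}\\2&\text{(IV)}.\end{cases} \tag{20}$$

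The example of Eq. (19) reaches these values when $m_0\to0$ at $m_B=m_Y$.

For $K_B$, choose $\rho=m_Y$ and define

$$f(r)=2r\int_0^1dx\,\frac{|w|\,(1-x)}{(xr^2+1-x)^2}. \tag{21}$$

The integral in $K_B$ equals $f(m_i/m_a)\,(m_a^2+m_Y^2)/(2m_Ym_a^3)$. Since $m_a\ge m_Y$, it is at most $f(m_i/m_a)/m_Y^2$. Using $t/(1+t^2)^2\le3\sqrt3/16$ with $t^2=xr^2/(1-x)$, we find

$$m_Y^2K_B\le\sup_rf(r)\le\frac{3\sqrt3}{8}\int_0^1dx\,\frac{|w|}{\sqrt{x(1-x)}}=\begin{cases}3\sqrt3\,\pi/64&\text{(III)}\\9\sqrt3\,\pi/16&\text{(IV)}.\end{cases} \tag{22}$$

This proves Eq. (2) in these cases. It also shows that $c_B$ may be replaced here by $\sup_rf(r)$.

That replacement is optimal. Take a singlet fermion of mass $rm_Y$ and two degenerate bosons with $T=-\frac12$ and $0$, mixed by an entry $2m_Y\delta$ in $M_B^2$. To first order in $\delta$, one has $\Delta_B=\delta$ and

$$S=-\frac{\Lambda_L\Lambda_R\,\delta}{m_Y^2}\,\frac{2r(1-x)}{(xr^2+1-x)^2},$$

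which reproduces Eq. (21). Since $f(1)=1/6$ in Case III and $f(1)=2$ in Case IV, the closed forms in Eq. (22) exceed the optimum by a factor of at most $9\sqrt3\,\pi/32\simeq1.53$.

When every $X$ is an unmixed SM singlet, as in Ref. [3], $\Delta_B$ vanishes in Cases I and II and $\Delta_F$ vanishes in Cases III and IV. We have then found the optimal value of every remaining constant. The scalar examples are ordinary renormalizable doublet–singlet models. The vector examples establish optimality among couplings obeying Eq. (5); we have not embedded them in a complete gauge theory.

### D. Other charges and the sum over classes

For general charges, the part of the weights proportional to $Q_F$ is present only if the fermion is charged, and Sec. III B then applies to it. The part proportional to $Q_B$ is present only if the boson is charged, and Sec. III C applies to it. The tabulated constants are the same for both parts, so adding them produces the factor $\mathcal Q$.

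Finally, label the classes of a given boson spin by $c$. The Cauchy–Schwarz inequality gives

$$\sum_c\Lambda_{L,c}\Lambda_{R,c}\le\Big(\sum_c\Lambda_{L,c}^2\Big)^{1/2}\Big(\sum_c\Lambda_{R,c}^2\Big)^{1/2}.$$

Equation (2) therefore holds for their sum, with $\Lambda_{L,R}^2$ summed over classes, $\mathcal Q$ and $\Delta_{F,B}$ maximized, and $m_Y$ minimized. This completes the proof.

## IV. Comparison with experiment

At $2\sigma$, Eq. (1) allows $-8.8\times10^{-10}<\Delta a_\mu<16.5\times10^{-10}$ [7]. Equation (2) identifies sectors that satisfy this constraint whatever their detailed spectrum.

If only $\mu_L$ couples, any combination of Cases I and III obeys

$$|\Delta a_\mu|\le7.4\times10^{-11}\,\Lambda_L^2\left(\frac{400\ {\rm GeV}}{m_Y}\right)^2. \tag{23}$$

At the benchmark $m_Y=400$ GeV of Ref. [3], every such sector with $\Lambda_L<3.4$ is allowed by $a_\mu$.

If both chiralities couple, Case I with singlet hidden particles obeys

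$$|\Delta a_{\rm f}|\le6.7\times10^{-10}\,\Lambda_L\Lambda_R\left(\frac{\Delta_F}{1\ {\rm GeV}}\right)\left(\frac{1\ {\rm TeV}}{m_Y}\right)^2. \tag{24}$$

Three multiplets suffice to reach this value. No larger sector exceeds it at the same $\Lambda_{L,R}$, $\Delta_F$ and $m_Y$.

Now impose the three conditions of Sec. II. Inserting Eq. (8) into Eq. (2) gives

$$|\Delta a_\mu|\le\eta\,\mathcal Q\,\frac{m_\mu v}{m_Y^2}\left[\frac4\pi\left(\frac12\sqrt{\frac{16\pi}3}+\frac{3\sqrt3\,\pi}{64}\sqrt{\frac{20\pi}3}\right)+\frac{2m_\mu}{3\pi v}\right].$$

The bracket equals 4.09. For any $m_Y>10$ GeV, we therefore have

$$|\Delta a_\mu|\le4.1\,\mathcal Q\,\frac{m_\mu v}{m_Y^2},\qquad\text{so}\qquad m_Y\le330\ {\rm TeV}\,\sqrt{\mathcal Q}\left(\frac{10^{-9}}{|\Delta a_\mu|}\right)^{1/2}. \tag{25}$$

For $\mathcal Q=1$, no such sector with all connectors above 420 TeV can shift $a_\mu$ by its present uncertainty.

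Two common restrictions improve the coefficient. If every $X$ is an unmixed singlet, each class has only one nonzero $\Delta$, and the larger term in the parentheses suffices. If a hidden $U(1)$ also acts as described in Appendix A.1, then $32\pi$ is replaced by $16\pi$. At the reference value $|\Delta a_\mu|=2.8\times10^{-9}$ of Ref. [8], the results are:

| Sector | Coefficient of $m_\mu v/m_Y^2$ | Approximate ceiling on $m_Y$ |
|---|---|---|
| All charges $\lvert Q\rvert\le2$ | 12.3 | 340 TeV |
| Neutral $X$, unit-charge $Y$ | 4.1 | 195 TeV |
| Singlet $X$ | 2.61 | 156 TeV |
| Singlet $X$ with a hidden $U(1)$ | 1.31 | 110 TeV |

Each entry holds for any number of fields. Under our conditions, the $\sqrt N$ growth found in Ref. [8] cannot persist in any sector. This extends the conclusion of Ref. [9] from replicated models to arbitrary ones. We do not claim that the ceilings are attained, and a dedicated analysis of one model can give a lower value.

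## V. Conclusions

Weak isospin gives an exact identity, Eq. (12), for the chirality-flipping part of $a_\mu$. From it we obtained a bound on the one-loop contribution of a hidden sector of any size, for all four spin assignments. For scalar–fermion sectors, unitarity and vacuum stability turn this into a ceiling on the lightest charged mass that depends only on $\Delta a_\mu$ and the electric charges.

The proof bounds the modulus of the integral in Eq. (10), whose imaginary part gives the electric dipole moment. The bound on $\Delta a_{\rm f}$ therefore also applies to $2m_\mu|d_\mu|/e$.

These are one-loop results, and higher orders can be sizable near the unitarity limit. They do not cover mixing of the muon with fermions of different isospin, or loops of even particles such as a kinetically mixed dark photon. Equation (2) applies to vectors and to metastable vacua, but we have not proved the mass ceiling in those cases.

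## Appendix A: Limits from unitarity and vacuum stability

Write the Yukawa couplings in terms of Weyl fermions and real scalars, $\mathcal L=-\frac12\mathcal Y^a_{ij}\phi_a\psi_i\psi_j+{\rm H.c.}$ The two high-energy tree amplitudes that we need are [10]

$$\begin{aligned}
\mathcal T(\psi_i\psi_j\to\psi_k\psi_l)&=-\sum_a\mathcal Y^a_{ij}\mathcal Y^{a*}_{kl},\\
\mathcal T(\psi_i\phi_a\to\psi_j\phi_b)&=-\sum_k\left[\mathcal Y^a_{ki}\mathcal Y^{b*}_{kj}\cos\frac\theta2+\frac{\mathcal Y^b_{ki}\mathcal Y^{a*}_{kj}}{\cos(\theta/2)}\right].
\end{aligned}\tag{A1}$$

The partial waves are $a_J=(32\pi)^{-1}\int d\cos\theta\,d^J(\theta)\,\mathcal T$, with $d^0=1$ and $d^{1/2}=\cos(\theta/2)$. There is a factor $1/\sqrt2$ for each pair of identical particles. Condition 2 bounds the expectation value of $a_J$ in every normalized superposition of two-particle states.

For the state $\sum c_{ia}|\psi_i\phi_a\rangle$, the $J=\frac12$ condition is

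$$\sigma+2\tau\le16\pi, \tag{A2}$$

where the $s$-channel and $u$-channel terms are

$$\sigma=\sum_k\Big|\sum_{i,a}\mathcal Y^a_{ki}c_{ia}\Big|^2,\qquad \tau=\sum_{k,i,j,a,b}\mathcal Y^b_{ki}c_{ia}\,\big(\mathcal Y^a_{kj}c_{jb}\big)^*.$$

### 1. Couplings to the muon

Following the idea of Ref. [9], we use muon exchange in the $s$ channel. In a general theory $\tau$ can be negative and can partly cancel $\sigma$, so it must be bounded separately.

Let $i$ and $a$ label odd fields, so that $k$ is even. The $J=0$ condition on the states $\psi_k\psi_i$ says that $\mathcal Y^a_{ki}$, viewed as a matrix with row $(k,i)$ and column $a$, has squared norm at most $8\pi$. Thus for every complex unit vector $e$,

$$\sum_{k,i}\Big|\sum_a\mathcal Y^a_{ki}e_a\Big|^2\le8\pi. \tag{A3}$$

Take the singular value decomposition $c_{ia}=\sum_ps_p\,g^p_i\,e^p_a$. The vectors $g^p$ are orthonormal, as are the $e^p$, and $\sum_ps_p^2=1$. With $Z^k_{pq}=\sum_{i,b}\mathcal Y^b_{ki}\,g^p_i\,e^{q*}_b$,

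$$|\tau|=\Big|\sum_{k,p,q}s_ps_q\,Z^k_{pq}Z^{k*}_{qp}\Big|\le\sum_qs_q^2\sum_{k,p}|Z^k_{pq}|^2\le8\pi. \tag{A4}$$

The first inequality uses $2s_ps_q|Z_{pq}Z_{qp}|\le s_q^2|Z_{pq}|^2+s_p^2|Z_{qp}|^2$. The second uses Bessel's inequality and Eq. (A3).

Equations (A2) and (A4) give $\sigma\le32\pi$ for every normalized $c$. Choose $c_{ia}=\mathcal Y^{a*}_{ki}/\Lambda_L$ with $\psi_k=\mu_L$. That value of $k$ alone contributes $\Lambda_L^2$ to $\sigma$, so $\Lambda_L^2\le32\pi$. Choosing $\psi_k=\mu_R^c$ gives the same limit on $\Lambda_R^2$.

Suppose that a hidden $U(1)$ assigns charge $+1$ to every $F$ and $-1$ to every $B$ coupled to the muon, and that no fermion has charge $\pm2$. Then no fermion can be exchanged in the $u$ channel for these states. In that case $\tau=0$ and $\Lambda_{L,R}^2\le16\pi$.

### 2. Fermion masses

Let $\chi$ collect the even real scalars. Write $iT\langle\chi\rangle=\frac12v\,n$, where the real unit vector $n$ is the direction of the neutral Goldstone boson. The $Z$ mass fixes $v=246$ GeV, neglecting any mixing with additional gauge bosons.

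The Weyl mass matrix is $\mathcal M=\mathcal M_0+\mathcal Y^a\langle\chi_a\rangle$. Invariance of the Lagrangian under $T$ gives

$$T^{\sf T}\mathcal M+\mathcal MT=\tfrac i2\,v\,\mathcal Y^n,\qquad \mathcal Y^n=n_a\mathcal Y^a.$$

The matrix $-E$ of each class is a block of the left side, so $\Delta_F\le v\|\mathcal Y^n\|$.

Now take $c_{ia}=g_in_a$ in Eq. (A2), with $g$ any unit vector. Since $n$ is real, $\sigma=\tau=\|\mathcal Y^ng\|^2$. Hence $\|\mathcal Y^n\|^2\le16\pi/3$, which gives the limit on $\Delta_F$ in Eq. (8).

### 3. Scalar masses

We use a matrix version of the familiar stability bound on trilinear couplings [14]. Displace the even fields by $y\,n$ and the odd fields by $t\,e$, where $e$ is a real unit vector. The potential is

$$V-V_{\min}=\tfrac14\lambda_ny^4+\tfrac12t^2\left(e^{\sf T}M_B^2e+y\,e^{\sf T}Ce+\kappa_ey^2\right)+\tfrac14\lambda_et^4. \tag{A5}$$

Parity forbids odd powers of $t$. At $t=0$, the $y$ term vanishes by stationarity and the $y^2$ term by Goldstone's theorem. The $y^3$ term then vanishes because the vacuum is a minimum.

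The real symmetric matrix $C$ is the derivative of the odd squared-mass matrix along $n$. Invariance under $T$ fixes it:

$$\tfrac12v\,C=i[T_B,M_B^2]. \tag{A6}$$

The elastic $J=0$ amplitudes for the states $nn$, $ee$ and $ne$ are $-3\lambda_n/16\pi$, $-3\lambda_e/16\pi$ and $-\kappa_e/8\pi$. Unitarity therefore requires $\lambda_n,\lambda_e\le8\pi/3$ and $\kappa_e\le4\pi$.

Set $t=y$ in Eq. (A5) and use $V\ge V_{\min}$. For all real $y$ and all real unit vectors $e$,

$$e^{\sf T}\left(M_B^2+yC+\frac{20\pi}{3}y^2\right)e\ge0.$$

A real symmetric matrix that is nonnegative on real vectors is also nonnegative on complex ones. The discriminant in $y$ then gives, for every complex $e$,

$$|\langle e|C|e\rangle|\le2\sqrt{20\pi/3}\;\|e\|\,\|M_Be\|.$$

Restricting to scalars of a given charge and comparing Eq. (A6) with Eq. (7), we obtain $\Delta_B\le v\sqrt{20\pi/3}$.
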